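\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\subs}{\subseteq}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ex}{ex}

\title{On the Tur\'an number of almost all ordered even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By the Bondy--Simonovits theorem, forbidding the cycle of length $2k$ leaves $O(n^{1+1/k})$ edges. This bound is known to be attained only for $k=2,3,5$. For ordered graphs, lower bounds of this order or larger were known for certain special orderings of the cycle.

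We show that almost every ordering exceeds the Bondy--Simonovits bound by a wide margin. For large $k$, we construct ordered graphs with $n^{1+1/(\log k)^{100}}$ edges that simultaneously avoid all but a $1/k$ fraction of the ordered $2k$-cycles of interval chromatic number $2$. With $n^{1+1/k}$ edges, one can avoid all but an $\exp(-k^{1/100})$ fraction.

We also prove a converse. Together, the two results show that for $(\log k)^{100}\le T<k$, the fraction of these cycles that is forced by $n^{1+1/T}$ edges is $\exp(-T^{\Theta(1)})$.
\end{abstract}

\noindent
{\bf AMS Subj.\ Class.\ (2020)}: 05C35, 05D40

\section{Introduction}

How many edges force a given subgraph? For a family $\F$ of graphs, the \emph{Tur\'an number} $\ex(n,\F)$ is the largest number of edges in an $n$-vertex graph that contains no member of $\F$. Its asymptotic value is known when no member of $\F$ is bipartite. For bipartite graphs even the order of magnitude is usually unknown, and even cycles are a basic example. The standard upper bound is from \cite{BS}.\footnote{Tur\'an numbers are considered as $n\to\infty$ with all other parameters fixed. Logarithms are natural unless a base is shown.}

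\begin{theorem}[Bondy--Simonovits]\label{thm:BS}
If $k\ge2$, then $\ex(n,C_{2k})=O(n^{1+1/k})$.
\end{theorem}

Erd\H{o}s and Simonovits \cite{ES} expected this to be sharp even when the shorter cycles are excluded too. That has been confirmed for $k=2,3,5$. For general $k$, the graphs of Lazebnik, Ustimenko and Woldar \cite{LUW} give the lower bound $\Omega(n^{1+2/(3k-2)})$. The history of the problem is described in \cite{FS}.

\subsection{Ordered graphs and ordered cycles}

In an \emph{ordered graph} the vertices are linearly ordered, and a copy of one ordered graph in another has to preserve the order. We write $\ex_<(n,\F)$ for the resulting Tur\'an number. An ordered graph with at least one edge has \emph{interval chromatic number $2$} if its vertices split into two independent intervals. We call the vertices of the first interval \emph{rows} and those of the second \emph{columns}. Graphs of larger interval chromatic number have quadratic Tur\'an numbers \cite{PT}, so we only consider the set $\C_{2k}$ of ordered $2k$-cycles of interval chromatic number $2$. Its members are the Hamilton cycles of the complete bipartite graph on $k$ rows and $k$ columns, and there are $k!(k-1)!/2$ of them.

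F\"uredi and Hajnal \cite{FH} conjectured, in the language of 0-1 matrices, that such an ordering increases the Tur\'an number of a bipartite graph by at most a logarithmic factor. Pach and Tardos \cite{PT} disproved this. They showed that suitably ordered point-line incidence graphs with $\Omega(n^{4/3})$ edges avoid a special class of orderings, the \emph{positive} cycles. In the other direction, a theorem of Janzer, Janzer, Magnan and Methuku \cite{JJMM}, following work of Methuku and Tomon \cite{MT}, gives $\ex_<(n,H)\le n^{3/2+o(1)}$ for every $H\in\C_{2k}$.

A second special class was studied by Gy\H{o}ri, Kor\'andi, Methuku, Tomon, Tompkins and Vizer \cite{GKMTTV}. The two possible \emph{border edges} of a cycle join its first row to its last column, and its last row to its first column. Let $\C^B_{2k}$ consist of the \emph{bordered} members of $\C_{2k}$, which have both edges. They proved that
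\begin{equation}\label{eq:bordered}
\ex_<(n,\C^B_4\cup\dots\cup\C^B_{2k})=\Theta(n^{1+1/k}).
\end{equation}
Their construction, found earlier by Timmons \cite{Ti}, avoids every short cycle with a border edge. Such cycles make up at most a $4/k$ fraction of $\C_{2k}$. For a typical member of $\C_{2k}$, we know of no earlier lower bound beyond the unordered ones.

\subsection{Our results}

Our main result says that the exponent $1+1/k$ can be reached, and far exceeded, while nearly all orderings are forbidden at once.

\begin{theorem}\label{thm:main}
Let $k$ be sufficiently large and $(\log k)^{100}\le T\le k$. There is a family $\F_{k,T}$, containing all but at most an $\exp(-T^{1/100})$ fraction of $\C_{2k}$, such that for all large $n$,
\[ \ex_<(n,\F_{k,T})\ge n^{1+1/T}. \]
\end{theorem}

With $T=k$, the lower bound conjectured for $C_{2k}$ holds once an $\exp(-k^{1/100})$ fraction of the orderings is permitted. At the other end of the range we get the following.

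\begin{corollary}\label{cor:typical}
If $k$ is sufficiently large, then all but at most a $1/k$ fraction of the cycles $H\in\C_{2k}$ satisfy
\[ \ex_<(n,H)=\Omega\big(n^{1+1/(\log k)^{100}}\big). \]
\end{corollary}

Thus almost every ordering of a long even cycle violates the bound of Theorem~\ref{thm:BS}, and is a counterexample to the conjecture of F\"uredi and Hajnal by a polynomial factor.

The next theorem shows that the fraction in Theorem~\ref{thm:main} is optimal, apart from the value of the constant $1/100$.

\begin{theorem}\label{thm:upper}
Let $k>T\ge2$ be integers. If $\F\subs\C_{2k}$ omits less than a $k^{-2T}$ fraction of $\C_{2k}$, then $\ex_<(n,\F)<n^{1+1/T}$ for all large $n$.
\end{theorem}

Indeed, for integers $(\log k)^{100}\le T<k$ and large $n$, the smallest fraction of $\C_{2k}$ that occurs in an ordered graph with $n$ vertices and at least $n^{1+1/T}$ edges lies between $\exp(-2T^{101/100})$ and $\exp(-T^{1/100})$.

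Finally, our construction can be combined with the one behind \eqref{eq:bordered}.

\begin{theorem}\label{thm:border}
For $k$ and $T$ as in Theorem~\ref{thm:main},
\[ \ex_<(n,\F_{k,T}\cup\C^B_4\cup\dots\cup\C^B_{2k})=\Omega\big(n^{1+1/(k+T)}\big). \]
\end{theorem}

Taking $T=(\log k)^{100}$, we can add almost all of $\C_{2k}$ to the family in \eqref{eq:bordered} and still have exponent $1+(1-o(1))/k$ as $k\to\infty$.

\medskip
Section~\ref{sec:lower} describes the construction and reduces Theorem~\ref{thm:main} to a counting statement, which is proved in Section~\ref{sec:count}. Theorems~\ref{thm:upper} and~\ref{thm:border} are proved in Sections~\ref{sec:upper} and~\ref{sec:border}. Section~\ref{sec:remarks} discusses what remains open.

\section{Lower bound construction}\label{sec:lower}

Let $|\cdot|_2$ be the $2$-adic absolute value, extended to an algebraic closure of $\Q$. For distinct nonnegative integers, write $x\prec x'$ if $x$ has a $0$ in the least significant binary digit in which they differ. Then
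\begin{equation}\label{eq:order}
x\preceq x'\preceq x''\quad\Longrightarrow\quad |x-x'|_2\le|x-x''|_2 .
\end{equation}
In particular, the nonnegative integers in any open or closed disc form a $\prec$-interval.

Fix $m\ge1$, let $D$ be a power of $2$, and let $W$ be the set of integer arrays $u=(u_{ij})_{1\le i,j\le m}$ with $0\le u_{ij}<2D^{i+j}$. The rows and the columns of our graph $G_{m,D}$ are two copies of $\{0,\dots,D-1\}\times W$. The row $(x,u)$ is adjacent to the column $(y,v)$ if
\[ v_{ij}-u_{ij}=x^iy^j\qquad\text{for all }1\le i,j\le m. \]
All rows precede all columns. On each side, we order the vertices by their first entries according to $\prec$, and break ties by the usual lexicographic order on $W$.

Adjacency rules of this kind are familiar from \cite{W,LUW}. For $m=1$ the underlying graph is a point-line incidence graph, as in \cite{PT}, although the order is different.

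The graph has $2D|W|=2^{m^2+1}D^{m^3+m^2+1}$ vertices. Each choice of $x$, $y$ and $u$ with all $u_{ij}<D^{i+j}$ gives an edge, so the average degree is at least $2^{-m^2}D$. Adding isolated vertices, we get $n$-vertex graphs with
\begin{equation}\label{eq:edges}
\Omega\big(n^{1+1/(m^3+m^2+1)}\big)
\end{equation}
edges for all large $n$.

Number both the rows and the columns of a cycle $H\in\C_{2k}$ by $1,\dots,k$. Give its edges $rc$ signs $\eps_{rc}=\pm1$ that alternate along the cycle.

\begin{definition}
An \emph{$m$-labelling} of $H$ consists of nonnegative integers $x_1\preceq\dots\preceq x_k$ on the rows and $y_1\preceq\dots\preceq y_k$ on the columns, such that two vertices with a common neighbor have different labels, and
\begin{equation}\label{eq:moments}
\sum_{rc\in E(H)}\eps_{rc}\,x_r^iy_c^j=0\qquad\text{for all }0\le i,j\le m.
\end{equation}
\end{definition}

A copy of $H$ in $G_{m,D}$ sends rows to rows and columns to columns, and the first entries of its vertices form an $m$-labelling. Indeed, a neighbor of a given vertex is determined by its first entry. Also, every vertex of $H$ meets one edge of each sign. This gives \eqref{eq:moments} directly if $ij=0$, and after substituting $v_{ij}-u_{ij}$ for $x^iy^j$ otherwise. It therefore suffices to show that few cycles have a labelling.

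\begin{proposition}\label{prop:count}
Let $k$ be sufficiently large, let $g$ be an integer with $1000\log k\le g\le k^{1/91}$, and let $m=g^{30}$. Then at most an $e^{-g/1000}$ fraction of the cycles in $\C_{2k}$ have an $m$-labelling.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $g=\lfloor T^{1/91}\rfloor$ and $m=g^{30}$, and let $\F_{k,T}$ consist of the cycles with no $m$-labelling. For large $k$, Proposition~\ref{prop:count} applies and $g/1000\ge T^{1/100}$. The graphs $G_{m,D}$ avoid $\F_{k,T}$, and $m^3+m^2+1\le2g^{90}<T$, so \eqref{eq:edges} gives the result.
\end{proof}

\section{Counting cycles with a labelling}\label{sec:count}

In this section we prove Proposition~\ref{prop:count}. There are infinitely many possible labellings, so we first extract a small amount of information from a labelling: a coloring of the rows and a short chain of row sets. We then show that \eqref{eq:moments} forces many disjoint intervals of columns to see these colors and sets in an unlikely way. This will contradict a property of random cycles.

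Throughout the section, $k$ is large, $g$ and $m$ are as in the proposition, and
\[ \Lambda=g^2,\qquad a=g^4,\qquad d=a+\Lambda,\qquad U=5a^6. \]

\subsection{Random cycles}

A set of rows is \emph{simple} if it is a union of at most $U$ intervals. A coloring of the rows is \emph{simple} if the rows split into at most $U$ monochromatic intervals. A set $X$ of rows is \emph{spread} if no color appears on more than $|X|/g^3$ of its elements. An edge has the color of its row. For a set $B$ of columns, $e(X,B)$ is the number of edges of $H$ between $X$ and $B$.

Given a coloring and sets of rows $X\subs X'$, we call an interval $B$ of columns \emph{exceptional for $(X,X')$} if at least one of the following holds.
\begin{itemize}
\item[(E1)] $g\le e(X,B)\le2\Lambda$, and no color appears exactly once on the edges between $X$ and $B$.
\item[(E2)] $e(X,B)>\Lambda$, and at most $g$ colors appear an odd number of times on the edges between $X$ and $B$.
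\item[(E3)] $e(X,B)<g$ and $e(X',B)>\Lambda$.
\end{itemize}

\begin{lemma}\label{lem:random}
With probability at least $1-e^{-g/1000}$, a uniformly random $H\in\C_{2k}$ has the following properties.
\begin{itemize}
\item[(i)] Among any $\lceil k^{2/3}\rceil$ consecutive rows, two have a common neighbor. The same holds for columns.
\item[(ii)] Take any simple coloring and any nonempty simple sets $X\subs X'$ such that $X$ is spread and $|X'|\le2|X|$. Then at most $2U$ pairwise disjoint intervals are exceptional for $(X,X')$.
\end{itemize}
\end{lemma}

We will use the following case of Finner's inequality \cite{Fi}. Suppose that each of the events $E_1,\dots,E_U$ is determined by a subset of a family of independent random variables, and that each variable belongs to at most two of these subsets. Then $\Pr(\bigcap E_j)\le\prod\Pr(E_j)^{1/2}$.

\begin{proof}
Generate $H$ from independent random permutations $r_1,\dots,r_k$ of the rows and $c_1,\dots,c_k$ of the columns, by joining $r_i$ to $c_i$ and $c_{i+1}$, with indices modulo $k$. Call $c_{i+1}$ the successor of $c_i$. If the successors of $j<k-1$ columns have been revealed, then the columns form $k-j$ directed paths. The successor of the last column of one path is uniformly distributed among the first columns of the other paths.

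Fix an interval $B$ of $b=\lceil k^{2/3}\rceil$ columns and reveal their successors one at a time. As long as none has landed in $B$, the next one does so with probability at least $(b-1)/k$. The same argument applies to rows. Hence (i) fails with probability at most $2ke^{-b(b-1)/k}\le2k\exp(-k^{1/3}/2)$.

For an interval $B$, call the index $i$ \emph{single} if exactly one of $c_i,c_{i+1}$ is in $B$, and \emph{double} if both are. Suppose that $g/2\le|B|\le k/1000$, and let $l=\lceil|B|/100\rceil$. The probability that there are at least $l$ double indices is at most
\[ \binom{|B|}{l}\Big(\frac{|B|}{k-|B|}\Big)^{l}\le\Big(\frac{100e}{999}\Big)^{l}\le e^{-g/200}. \]
The single and double indices together number at least $|B|$. So, except with probability $k^2e^{-g/200}\le e^{-3g/1000}$, at most a $1/100$ fraction of them are double, for every such $B$. Fix a column permutation with this property.

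Every exceptional interval has at least $g/2$ columns, and fewer than $1000$ disjoint intervals have more than $k/1000$. Thus if (ii) fails, there are $U$ disjoint exceptional intervals with sizes between $g/2$ and $k/1000$. Fix the coloring, the sets $X,X'$ and $U$ disjoint intervals of such sizes.

Give the index $i$ a \emph{mark}. It is the color of $r_i$ if $r_i\in X$, and otherwise it only records whether $r_i\in X'$. There are at most $U+2$ possible marks, and the marks decide which intervals are exceptional. For the moment, let the rows $r_i$ be independent and uniform. We claim that each of our intervals $B$ is then exceptional with probability at most $e^{-g/2}$.

Condition on the number $t$ of single or double indices with $r_i\in X$, and note that $t\le e(X,B)\le2t$. These indices form a uniformly random $t$-subset of the single and double ones, so at least half of them are double with probability at most $2^t100^{-t/2}=5^{-t}$. Their colors are independent, and each color $\kappa$ has some probability $\pi_\kappa\le g^{-3}$.

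For (E1) we need $g/2\le t\le2\Lambda$. If at least $t/2$ of the indices are single and no color appears exactly once, then at least $t/4$ indices repeat the color of an earlier one. This has probability at most $2^t(2\Lambda/g^3)^{t/4}\le5^{-t}$. So (E1) has probability at most $2\cdot5^{-g/2}$.

For (E2) we need $t>\Lambda/2$. Suppose that $t'\ge t/2$ of the indices are single, and fix the colors of the double ones, which do not affect parities. Let $\xi_\kappa$ be independent random signs. By Fourier inversion and Hoeffding's inequality, a given set is the set of colors of odd multiplicity with probability at most
\[ \mathbb E\Big|\sum_\kappa\pi_\kappa\xi_\kappa\Big|^{t'}\le2^{-\Lambda/4}+2e^{-g^3/8}. \]
There are at most $(k+1)^g\le e^{g^2/500}$ sets of at most $g$ colors. So (E2) has probability at most $e^{-g^2/10}$.

For (E3), condition instead on the number $t''>\Lambda/2$ of single or double indices with $r_i\in X'$. Each has $r_i\in X$ independently with probability at least $1/2$. As $g\le t''/4$, the probability of (E3) is at most $e^{-\Lambda/16}$. The three bounds add up to less than $e^{-g/2}$, as claimed.

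Each index affects at most two of the intervals. By Finner's inequality, all $U$ intervals are exceptional with probability at most $e^{-gU/4}$. To return to a random permutation, we condition on each mark appearing its expected number of times. This is a most likely outcome of the multinomial distribution, so it has probability at least $(k+1)^{-(U+2)}$. Finally, there are at most $(k+1)^{2U}$ choices for each of the coloring (up to renaming colors), $X$, $X'$ and the list of intervals. The union bound gives $(k+1)^{10U}e^{-gU/4}\le e^{-g}$, and the lemma follows by adding up the three failure probabilities.
\end{proof}

From now on, suppose for a contradiction that $H$ satisfies (i) and (ii) and has an $m$-labelling. Equal labels are consecutive, so (i) shows that each label appears on fewer than $k^{2/3}$ rows and on fewer than $k^{2/3}$ columns.

\subsection{Coloring the rows}

Let $p=(p_1,\dots,p_a)$ be a basis of the space of rational polynomials of degree less than $a$. It assigns to each row $r$ a \emph{weight} and a \emph{color},
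\[ w(r)=\max_i|p_i(x_r)|_2>0\qquad\text{and}\qquad\chi(r)=\{i:|p_i(x_r)|_2=w(r)\}. \]
The weight is a power of $2$. The vector $\xi_r=w(r)\,p(x_r)\in\Q^a$ has odd denominators, and modulo $2$ it is the indicator vector of $\chi(r)$. A \emph{level set} is a set of the form $\{r:w(r)\ge h\}$.

The next lemma is a $2$-adic relative of Forster's theorem on putting vectors in isotropic position \cite{Fo}. The harmonic weights in its proof let us treat all level sets at once.

\begin{lemma}\label{lem:spread}
The basis can be chosen so that every level set is spread.
\end{lemma}

\begin{proof}
Let $\omega(r)=-\log_2w(r)$, and let $\omega_1\le\dots\le\omega_k$ be these integers in sorted order. Let $\Delta$ be the $2$-adic valuation of the determinant of $p$ with respect to the monomial basis. Put $\theta=\sum_{i=1}^k1/i$ and
\[ \Psi(p)=\sum_{i=1}^k\frac{\omega_i}{i}-\frac{\theta\Delta}{a}. \]

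We first show that $\Psi$ is bounded above. Let $R$ be a set of $a$ rows with distinct labels. The determinant of $(p(x_r))_{r\in R}$ is the determinant of $p$ times a nonzero Vandermonde determinant. Therefore $\sum_{r\in R}\omega(r)\le\Delta+c_0$, where $c_0$ depends only on the labels. Let $l=\lfloor k/a\rfloor\ge k^{2/3}$. Each cyclic shift of $\{l,2l,\dots,al\}$ modulo $k$ has distinct labels, and averaging over the shifts gives $\frac1k\sum_i\omega_i\le(\Delta+c_0)/a$. By Chebyshev's sum inequality, $\Psi\le\theta c_0/a$. As $a\,k!\,\Psi$ is an integer, we can choose $p$ to maximize $\Psi$.

Take a color $\kappa$ and an index $i_0\in\kappa$. Replace $p_i$ by $p_i-p_{i_0}$ for every $i\in\kappa\setminus\{i_0\}$. This preserves $\Delta$ and all weights, and the rows of color $\kappa$ become exactly the rows of color $\{i_0\}$. Now double $p_{i_0}$. This increases $\Delta$ by $1$, increases $\omega(r)$ by exactly $1$ on those rows, and leaves $\omega$ unchanged on the others.

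List the rows in increasing order of the original $\omega$, with the rows of color $\kappa$ last among equal values. Let $n(r)$ be the position of $r$. The list is still sorted after the change, so the maximality of $\Psi$ gives
\[ \sum_{r:\,\chi(r)=\kappa}\frac1{n(r)}\le\frac\theta a\le g^{-3}. \]
A level set $X$ is an initial segment of the list. Hence each of its rows of color $\kappa$ contributes at least $1/|X|$ to this sum.
\end{proof}

We fix this basis for the rest of the section.

\begin{lemma}\label{lem:simple}
The coloring $\chi$ and all level sets are simple.
\end{lemma}

\begin{proof}
Let $A$ be the set of all roots of $p_1,\dots,p_a$, so that $1\le|A|\le a^2$. Write $p_i(x)=\gamma_i\prod_\beta(x-\beta)$. For $\alpha\in A$ and $\rho\ge0$, put
\[ f_{i,\alpha}(\rho)=|\gamma_i|_2\prod_\beta\max\{\rho,|\alpha-\beta|_2\}. \]
By the ultrametric inequality, $|p_i(x)|_2\le f_{i,\alpha}(|x-\alpha|_2)$, with equality if $\alpha$ is a nearest point of $A$ to $x$. So $w(r)<h$ if and only if $\max_if_{i,\alpha}(|x_r-\alpha|_2)<h$ for some $\alpha$. The functions $f_{i,\alpha}$ are nondecreasing, so by \eqref{eq:order} each $\alpha$ accounts for an interval of rows. Thus a level set is a union of at most $a^2+1$ intervals.

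For fixed $\alpha$, the numbers $|\alpha-\beta|_2$ with $\beta\in A$ cut $(0,\infty)$ into at most $a^2$ intervals, and each $f_{i,\alpha}$ is a monomial on each of them. Let $R_\alpha$ consist of these numbers, together with the points of each interval at which two of its distinct monomials agree. Then $|R_\alpha|\le a^2(1+\binom a2)\le a^4$.

Consider the open and closed discs with center $\alpha\in A$ and radius in $R_\alpha$. There are at most $2a^6$ of them. The discs that contain $x_r$ determine its nearest points in $A$, since $|x_r-\beta|_2<|x_r-\alpha|_2$ is equivalent to $|x_r-\beta|_2<|\alpha-\beta|_2$. They also determine all comparisons among the numbers $f_{i,\alpha}(|x_r-\alpha|_2)$ for each $\alpha$. Hence they determine $\chi(r)$, and the rows split into at most $4a^6+1$ monochromatic intervals.
\end{proof}

Next, we define level sets $\emptyset=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_s$, where $X_s$ consists of all rows. Let $X_{i+1}$ be the largest level set of size at most $2|X_i|$, unless this is $X_i$ itself. In that case, let $X_{i+1}$ be the smallest level set that properly contains $X_i$. For each $i<s$,
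\begin{equation}\label{eq:chain}
|X_{i+1}|\le2|X_i|\qquad\text{or}\qquad w\text{ is constant on }X_{i+1}\setminus X_i .
\end{equation}
Moreover, $|X_{i+2}|>2|X_i|$, so $s\le2\log_2k+2\le g/100$.

Put $X_i'=X_{i+1}$ if $i<s$ and $|X_{i+1}|\le2|X_i|$, and $X_i'=X_i$ otherwise. Call an interval \emph{exceptional} if it is exceptional for $(X_i,X_i')$ for some $1\le i\le s$. By (ii) and Lemmas~\ref{lem:spread} and~\ref{lem:simple}, and since $2Us\le g^{25}$,
\begin{equation}\label{eq:few}
\text{there are at most $S=g^{25}$ pairwise disjoint exceptional intervals.}
\end{equation}

\subsection{Finding exceptional intervals}

Let $z(x)$ be the vector of all monomials of degree $d$ in $p_1(x),\dots,p_a(x)$. For a rational vector, let $\norm{\cdot}$ be the largest $2$-adic absolute value of a coordinate. Then $\norm{z(x_r)}=w(r)^d$. The \emph{edges of} a column interval $B$ are the edges of $H$ that meet $B$, and an edge has the weight of its row. Put
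\[ \sigma(B)=\sum_{rc\in E(H),\ c\in B}\eps_{rc}\,z(x_r). \]
The next three claims show that cancellation in these sums produces exceptional intervals.

\begin{claim}\label{cl:cancel}
Suppose that $\norm{\sigma(B)}<h^d$ and that at most $\Lambda$ edges of $B$ have weight greater than $h$. If the color $\kappa$ appears on none of these edges, then it appears an even number of times on the edges of $B$ of weight $h$.
\end{claim}

\begin{proof}
Choose $i_0\in\kappa$. The form
\[ F_0(Z)=\prod_{i\in\kappa}Z_i\prod_{i\notin\kappa}(Z_{i_0}-Z_i) \]
has degree $a$, and $|F_0(\xi_r)|_2=1$ exactly when $\chi(r)=\kappa$.

Let $r'$ be the row of an edge of $B$ of weight greater than $h$. Modulo $2$, the vector $\xi_{r'}$ and the indicator vector of $\kappa$ are distinct and nonzero, so they have a nonzero $2\times2$ minor, say in coordinates $i,j$. The linear form $(\xi_{r'})_iZ_j-(\xi_{r'})_jZ_i$ vanishes at $\xi_{r'}$, and has absolute value $1$ at $\xi_r$ whenever $\chi(r)=\kappa$. Multiply $F_0$ by these at most $\Lambda$ linear forms and by a power of $Z_{i_0}$ to get a form $F$ of degree $d$.

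The coefficients of $F$ have absolute value at most $1$, so
\[ \Big|\sum_{rc\in E(H),\ c\in B}\eps_{rc}F(p(x_r))\Big|_2\le\norm{\sigma(B)}<h^d. \]
Edges of weight greater than $h$ contribute zero to this sum. Edges of weight $h$ and color $\kappa$ contribute terms of absolute value $h^d$, and all other terms are smaller. A sum of an odd number of rationals of $2$-adic absolute value $h^d$ again has absolute value $h^d$, so the claim follows.
\end{proof}

We record one consequence. Let $X$ be a level set all of whose weights exceed $\lambda$. Then
\begin{equation}\label{eq:repeat}
\begin{gathered}
\text{if $\norm{\sigma(B)}\le\lambda^d$ and $e(X,B)\le\Lambda$,}\\
\text{no color appears exactly once on the edges between $X$ and $B$.}
\end{gathered}
\end{equation}
Indeed, apply Claim~\ref{cl:cancel} to the weight and the color of any one of these edges.

\begin{claim}\label{cl:heavy}
Let $\lambda\ge0$. If $\norm{\sigma(B)}\le\lambda^d$ and more than $\Lambda$ edges of $B$ have weight greater than $\lambda$, then $B$ is exceptional.
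\end{claim}

\begin{proof}
Choose $i$ with $e(X_i,B)\le\Lambda<e(X_{i+1},B)$. Level sets are nested, so $\{r:w(r)>\lambda\}$ properly contains $X_i$. If $e(X_i,B)\ge g$, then (E1) holds for $X_i$ by \eqref{eq:repeat}.

Suppose that $e(X_i,B)<g$. If $|X_{i+1}|\le2|X_i|$, then (E3) holds. Otherwise, by \eqref{eq:chain}, all rows of $X_{i+1}\setminus X_i$ have the same weight $h$, and $h>\lambda$. By Claim~\ref{cl:cancel}, a color of odd multiplicity between $X_{i+1}$ and $B$ must appear between $X_i$ and $B$. So (E2) holds for $X_{i+1}$.
\end{proof}

For $\lambda\ge0$, let $i(\lambda)$ be the largest $i$ such that all weights in $X_i$ exceed $\lambda$.

\begin{claim}\label{cl:light}
Let $B_1,\dots,B_t$ be consecutive intervals that partition an interval $B$, and let $\lambda_1,\dots,\lambda_t\ge0$ be distinct numbers with the same value $i=i(\lambda_j)$. Suppose that for each $j$ we have $\norm{\sigma(B_j)}\le\lambda_j^d$, and at most $\Lambda$ edges of $B_j$ have weight greater than $\lambda_j$. If at least $\Lambda+2$ of the intervals $B_j$ have an edge of weight at least $\lambda_j$, then $B$ contains an exceptional interval.
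\end{claim}

\begin{proof}
We have $e(X_i,B_j)\le\Lambda$ for all $j$, so \eqref{eq:repeat} applies to $X_i$ and each $B_j$. If $e(X_i,B)\ge g$, then the shortest union $B_1\cup\dots\cup B_j$ with at least $g$ edges to $X_i$ satisfies (E1).

Suppose that $e(X_i,B)<g$. Choose an edge of weight at least $\lambda_j$ from each of $\Lambda+2$ intervals $B_j$. At least two of the chosen edges have their rows outside $X_i$, so $i<s$. For every $j$, the level set $X_{i+1}$ contains a row of weight at most $\lambda_j$, and hence all rows of weight at least $\lambda_j$. Thus $e(X_{i+1},B)>\Lambda$.

If $w$ had a constant value $h$ on $X_{i+1}\setminus X_i$, then we would have $h\le\lambda_j$ for all $j$, and $h\ge\lambda_j$ for two values of $j$. This is impossible, since the $\lambda_j$ are distinct. So $|X_{i+1}|\le2|X_i|$ by \eqref{eq:chain}, and $B$ satisfies (E3).
\end{proof}

\subsection{Splitting the columns}

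We arrange the columns in a binary tree of intervals, which we call \emph{balls}. The root is the set of all columns. For a ball $B$, let $\rho(B)=\max_{c,c'\in B}|y_c-y_{c'}|_2$. If $\rho(B)=0$, then $B$ is a leaf. Otherwise, the least significant digit on which its labels disagree splits $B$ into two \emph{children}. These are intervals with smaller $\rho$, and labels from different children are at distance exactly $\rho(B)$.

For $q\in\Q[Y]$ and a label $b$ that occurs in $B$, put
\[ L_B(q)=\sum_{rc\in E(H),\ c\in B}\eps_{rc}\,q(y_c)\,z(x_r)\qquad\text{and}\qquad\nu_j(B)=\norm{L_B((Y-b)^j)}. \]
Thus $\nu_0(B)=\norm{\sigma(B)}$. If $B$ is a leaf, then $\nu_j(B)=0$ for $j\ge1$, and we set $\Phi(B)=\nu_0(B)$ and $\mu(B)=0$. Otherwise, let
\[ \Phi(B)=\max_{j\ge0}\frac{\nu_j(B)}{\rho(B)^j}, \]
and let $\mu(B)$ be the least $j$ that attains the maximum. The maximum exists because the terms are bounded and each is zero or a power of $2$.

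These quantities do not depend on $b$. To see this, give $q=\sum_jq_j(Y-b)^j$ the Gauss norm $\norm{q}_B=\max_j|q_j|_2\,\rho(B)^j$. By the binomial theorem, this norm is the same for all labels $b$ of $B$. Now $\Phi(B)$ is the maximum of $\norm{L_B(q)}/\norm{q}_B$ over $q\ne0$, and $\mu(B)$ is the least degree of a maximizer.

For a child $B'$ of $B$, put $\varphi(B')=\max_j\nu_j(B')/\rho(B)^j$. We call $B'$ \emph{dominant} if $\varphi(B')=\Phi(B)$. The following is a Newton polygon argument, written out in elementary terms.

\begin{claim}\label{cl:tree}
Let $B$ have children $B_1,B_2$. Then $\Phi(B)=\max\{\varphi(B_1),\varphi(B_2)\}$. If $\Phi(B)>0$, then
\[ \mu(B)+1\le\sum_{B_i\text{ dominant}}(\mu(B_i)+1). \]
Moreover, a dominant child $B_i$ has $\norm{\sigma(B_i)}=\Phi(B)$ if $\mu(B_i)=0$, and $\Phi(B_i)>\Phi(B)$ if $\mu(B_i)\ge1$.
\end{claim}

\begin{proof}
Write $\rho=\rho(B)$. If $B_i$ is not a leaf, then passing from $\Phi(B_i)$ to $\varphi(B_i)$ multiplies the $j$th term by $(\rho(B_i)/\rho)^j$, which strictly decreases with $j$. So a positive maximum $\varphi(B_i)$ is attained only at indices $j\le\mu(B_i)$. Also, $\varphi(B_i)=\nu_0(B_i)$ if $\mu(B_i)=0$, and $\varphi(B_i)<\Phi(B_i)$ if $\mu(B_i)\ge1$. These statements are trivial for leaves, and they give the last assertion.

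Assume that $\varphi=\varphi(B_1)\ge\varphi(B_2)$. As $L_B=L_{B_1}+L_{B_2}$, we have $\Phi(B)\le\varphi$, so we may assume that $\varphi>0$. Let $b_1,b_2$ be the chosen labels of $B_1,B_2$. Let $j\le\mu(B_1)$ be the largest index with $\nu_j(B_1)=\varphi\rho^j$. Put $j'=\mu(B_2)+1$ if $\varphi(B_2)=\varphi$, and $j'=0$ otherwise. Consider
\[ q=(Y-b_1)^j(Y-b_2)^{j'},\qquad\text{for which}\qquad\norm{q}_B=\rho^{j+j'}. \]

Expand $q$ in powers of $Y-b_1$. Its lowest term, $(b_1-b_2)^{j'}(Y-b_1)^j$, contributes a vector of norm $\varphi\rho^{j+j'}$ to $L_{B_1}(q)$. By the choice of $j$, each higher term contributes strictly less. Next, expand $q$ in powers of $Y-b_2$. Only exponents $l\ge j'$ occur, and these have $\nu_l(B_2)<\varphi\rho^l$. So $\norm{L_{B_2}(q)}<\varphi\rho^{j+j'}$. Hence $\norm{L_B(q)}=\varphi\norm{q}_B$, which shows that $\Phi(B)=\varphi$ and $\mu(B)\le j+j'$.
\end{proof}

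\begin{proof}[Proof of Proposition~\ref{prop:count}]
By Lemma~\ref{lem:random}, it remains to derive a contradiction from the labelling of $H$. Let $B^*$ be the root, which is not a leaf.

Suppose first that $\Phi(B^*)=0$. By Claim~\ref{cl:tree} and induction, $\sigma(B)=0$ for every leaf $B$. Each leaf has fewer than $k^{2/3}$ columns, so by merging consecutive leaves we find at least $k^{1/3}/3>S$ disjoint intervals with $\sigma=0$ and more than $\Lambda$ edges. They are exceptional by Claim~\ref{cl:heavy} with $\lambda=0$, which contradicts \eqref{eq:few}.

Thus $\Phi(B^*)>0$. The coordinates of $z$ have degree at most $d(a-1)\le m$, so \eqref{eq:moments} gives $\nu_j(B^*)=0$ for all $j\le m$. Hence $\mu(B^*)>m$.

We now explore the tree from the root, which we declare \emph{open}. A dominant child of an open ball is \emph{open} if it has $\mu\ge1$, and is a \emph{tip} if it has $\mu=0$. The root and the children of open balls are called \emph{explored}. The tips are pairwise disjoint, and by Claim~\ref{cl:tree} and induction,
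\begin{equation}\label{eq:tips}
\text{there are at least $\mu(B^*)+1>m$ tips.}
\end{equation}

Put $\lambda(B^*)=0$, and $\lambda(B)=\Phi(P)^{1/d}$ for an explored ball $B$ with parent $P$. Claim~\ref{cl:tree} gives the following properties.
\begin{enumerate}
\item Every explored ball satisfies $\norm{\sigma(B)}\le\lambda(B)^d$.
\item The value of $\lambda$ strictly increases from an open ball to its children.
\item A tip $B$ satisfies $\norm{\sigma(B)}=\lambda(B)^d$, so it has an edge of weight at least $\lambda(B)$.
\end{enumerate}

Call an explored ball $B$ \emph{heavy} if more than $\Lambda$ of its edges have weight greater than $\lambda(B)$, and \emph{light} otherwise. Call it \emph{active} if it has an edge of weight at least $\lambda(B)$. By properties 2 and 3, a light ball contains at most $\Lambda$ tips, and it contains none unless it is active.

The root is heavy, and so is the parent of every other heavy ball. A heavy ball is \emph{minimal} if it has no heavy child. A \emph{side ball} is a light ball with a heavy sibling. The minimal heavy balls and the side balls partition the columns, and every tip lies in one of these parts.

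By Claim~\ref{cl:heavy} and \eqref{eq:few}, there are at most $S$ minimal heavy balls. Each of them either is not open or has two light children, so it contains at most $2\Lambda$ tips.

Consider the side balls between two consecutive minimal heavy balls. From left to right, they are right children hanging from the path that climbs from the first ball to the lowest common ancestor, followed by left children hanging from the path that descends to the second. By property 2, they form at most two runs of consecutive intervals along which $\lambda$ is strictly monotone. Similarly, there is at most one such run before the first minimal heavy ball and one after the last. So there are at most $2S$ runs.

Cut each run into at most $s+1$ pieces on which $i(\lambda)$ is constant. By Claim~\ref{cl:light}, a piece with $Q$ active balls contains $\lfloor Q/(\Lambda+2)\rfloor$ disjoint exceptional intervals. By \eqref{eq:few}, there are therefore at most $(\Lambda+2)(S+2S(s+1))$ active side balls. Altogether, the number of tips is at most
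\[ 2\Lambda S+\Lambda(\Lambda+2)(2s+3)S<g^{30}=m, \]
where we used $\Lambda=g^2$, $S=g^{25}$ and $s\le g/100$. This contradicts \eqref{eq:tips}.
\end{proof}

\section{Upper bound}\label{sec:upper}

We will show that every ordered path of a suitable length can be completed to a $2k$-cycle. Completing paths through a minimal subtree of a breadth-first search tree is a standard approach to Theorem~\ref{thm:BS}; see \cite{BS,V}. The ordered paths come from a recent theorem of Gishboliner and Li \cite[Theorem 1.1]{GL}.

\begin{theorem}[Gishboliner--Li]\label{thm:GL}
Fix $\gamma>0$ and an ordered tree of interval chromatic number $2$. If $N$ is sufficiently large, then every ordered bipartite graph with $N$ rows, $N$ columns and at least $N^{1+\gamma}$ edges contains this tree.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $G$ be an ordered graph with $n$ vertices and at least $n^{1+1/T}$ edges, where $n$ is large. We show that it contains at least a $k^{-2T}$ fraction of $\C_{2k}$. By the \emph{density} of a graph we mean its number of edges divided by its number of vertices.

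Repeated halving of the vertex set splits the edges into $\lceil\log_2n\rceil$ classes, each a vertex-disjoint union of bipartite graphs between two intervals. One of these bipartite graphs has density at least $\delta=n^{1/T}/\lceil\log_2n\rceil$, so it has a subgraph $G'$ of minimum degree at least $\delta$. Take a breadth-first search tree in $G'$, with levels $V_0,V_1,\dots$. Put $\gamma=1/(4T^3)$, $\beta=n^\gamma$ and $K=(2\beta)^T$.

For some $i\le T$, the graph between $V_i$ and $V_{i+1}$ has density greater than $K$. Otherwise, with $V_{-1}=\emptyset$,
\[ \delta|V_i|\le K(|V_{i-1}|+2|V_i|+|V_{i+1}|)\qquad\text{for }0\le i\le T. \]
By induction $|V_{i+1}|\ge\delta|V_i|/(2K)$, and then $|V_{T+1}|\ge(\delta/2K)^{T+1}>n$, which is impossible.

Fix such an $i$. For $v\in V_{i-j}$, let $G_v$ be the graph formed by the edges between $V_{i+1}$ and the descendants of $v$ in $V_i$. Take the least $j\ge0$ for which some such $G_v$ has density greater than $(2\beta)^j$. The value $j=i$ qualifies, while $j=0$ gives only stars. So $1\le j\le T$.

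For a child $v'$ of $v$, let $N_{v'}=V(G_{v'})\cap V_{i+1}$. The graphs $G_{v'}$ partition the edges of $G_v$ and share no vertex of $V_i$. By the minimality of $j$,
\[ (2\beta)^j|V(G_v)|<|E(G_v)|\le(2\beta)^{j-1}\Big(|V(G_v)|+\sum_{v'}|N_{v'}|\Big). \]
For each $v'$ and each vertex of $N_{v'}$, keep one edge of $G_{v'}$ at that vertex. The resulting graph $F$ has density at least $2\beta-1\ge n^\gamma$. In $F$, the neighbors of any vertex of $V_{i+1}$ descend from different children of $v$. As $n^\gamma\le|V(F)|\le n$, Theorem~\ref{thm:GL} applies after adding isolated vertices. Hence $F$ contains every ordered tree of interval chromatic number $2$ on at most $2k$ vertices.

By symmetry, assume that $V_i$ consists of rows. Put $l=k-j\ge1$, and let $P$ be any ordered path with $l+1$ rows and $l$ columns. Duplicate one end of $P$, placing the new leaf immediately after the old one, and embed this tree in $F$. The two twin leaves descend from different children of $v$. So one of them gives a copy of $P$ whose ends descend from different children of $v$. The search tree joins these ends by a path of length $2j$, with interior in $V_0\cup\dots\cup V_{i-1}$. Thus $G$ contains a member of $\C_{2k}$ that contains $P$.

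There are $(l+1)!\,l!/2$ choices for $P$, and a member of $\C_{2k}$ contains at most $k$ of them. Therefore the fraction of $\C_{2k}$ contained in $G$ is at least
\[ \frac1k\cdot\frac{(l+1)!\,l!}{k!\,(k-1)!}\ge k^{-(2j-1)}\ge k^{-2T}. \qedhere \]
\end{proof}

\section{Avoiding bordered cycles}\label{sec:border}

A set of integers is a \emph{$B_k$-set} if distinct multisets of $k$ of its elements have distinct sums. The same then holds for multisets of any fixed size $l\le k$. Bose and Chowla \cite{BC} showed that $\{1,\dots,q^k\}$ contains a $B_k$-set of size $q$ for every prime power $q$. We use these sets in the same way as \cite{Ti,GKMTTV}.

\begin{proof}[Proof of Theorem~\ref{thm:border}]
Let $m$ be as in the proof of Theorem~\ref{thm:main}. Take distinct numbers $b_t\in\{1,\dots,(2D)^k\}$, for $-D<t<D$, that form a $B_k$-set. Let $n(x)$ be the position of $x$ in $(\{0,\dots,D-1\},\prec)$. Give the arrays in $W$ one more coordinate $0\le u_0<2(2D)^k$, and add the condition
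\[ v_0-u_0=b_{n(x)-n(y)} \]
to the adjacency rule. The new graph has $\Theta(D^{k+m^3+m^2+1})$ vertices and average degree $\Omega(D)$, which gives the required number of edges. Its cycles still have $m$-labellings, so it avoids $\F_{k,T}$.

Take a cycle of length at most $2k$ in this graph. The numbers $v_0-u_0$ have the same sum on its positive and on its negative edges. By the $B_k$ property, for each edge $(x,u)(y,v)$ of the cycle there is another edge $(x',u')(y',v')$ with $n(x)-n(y)=n(x')-n(y')$.

Suppose that $(x,u)$ is the first row of the cycle and $(y,v)$ is its last column. Then $n(x)\le n(x')$ and $n(y)\ge n(y')$, so $x=x'$ and $y=y'$. The adjacency rule now gives $u'-u=v'-v$. But $u\le u'$ and $v\ge v'$ lexicographically, so both differences vanish and the two edges coincide, a contradiction. Reversing the inequalities rules out the other border edge. Hence no cycle of length at most $2k$ has a border edge.
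\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We made no attempt to optimize the constant $100$. The graphs used for Theorem~\ref{thm:main} depend only on $T$ and $n$, so a single graph works for all $k$ with $T\le k\le\exp(T^{1/100})$.

Our results do not improve the lower bound on the unordered number $\ex(n,C_{2k})$, since the construction leaves a small set of orderings uncontrolled. They also do not determine the Tur\'an number of an individual typical cycle, because the cycles found in Theorem~\ref{thm:upper} depend on the host graph. In particular, we do not know whether the typical exponent tends to $1$ as $k$ grows. We expect that it does, and that Corollary~\ref{cor:typical} has the right form.

\begin{conjecture}
There is an absolute constant $c>0$ such that the fraction of cycles $H\in\C_{2k}$ with $\ex_<(n,H)=O\big(n^{1+1/(\log k)^c}\big)$ tends to $1$ as $k\to\infty$.
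\end{conjecture}

\end{document}
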